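\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Betti numbers of Hilbert schemes of points over a real K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}
\maketitle

\begin{abstract}
We compute the rational Betti numbers of the real locus of the Hilbert scheme of $n$ points, for all $n$, on every real K3 surface and on a class of surfaces containing the projective plane. For the latter class the answer is an infinite product, as in G\"ottsche's formula. For K3 surfaces partial theta functions appear.
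\end{abstract}

\section{Introduction}

Let $S$ be a smooth, geometrically connected, projective surface over $\R$, with complex conjugation $c$ and real locus $F=S(\R)$. The real points of its Hilbert scheme of $n$ points form a closed $2n$-manifold $S^{[n]}(\R)$. This paper determines the Poincar\'e polynomial $P_t(S^{[n]}(\R))$ when $S$ is a K3 surface, and for several other classes of surfaces. Coefficients are rational throughout.

The Betti numbers of $S^{[n]}(\C)$ were found by Ellingsrud-Str{\o}mme \cite{es} for the plane and by G\"ottsche \cite{g} in general. Much less is known over $\R$. Kharlamov-R\u{a}sdeaconu computed the Euler characteristic \cite{kr1}, and studied the mod 2 homology for $n=2$ by cutting and pasting \cite{kr2}. Fu \cite{fu} showed that the Smith inequality is an equality for certain surfaces, including $\mathbb{P}^2$. This gives information only mod 2, and it fails for K3 surfaces when $n\geq 2$ \cite{bfgk}.

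G\"ottsche-Soergel \cite{gs} explained the complex formula by splitting the direct image of the constant sheaf under the Hilbert-Chow map. Over $\R$ this direct image does not split. We show that it has a filtration with simple quotients, but the resulting spectral sequence is far from perfect, and the problem is to find its boundary maps. Baird \cite{b} met the same difficulty in Yang-Mills theory over a nonorientable surface. He overcame it by mapping in products of lower rank spaces, whose boundary maps were known, and using an Euler class to show that the comparison loses no information. Our reduction to shorter cycles resembles his comparison, with length in the role of rank.

The real locus of a K3 surface is empty, or a pair of tori, or the disjoint union of an orientable surface of genus $h\geq 0$ and $r\geq 0$ spheres (see \cite{dik}). In what follows, products run over positive integers and congruences are modulo 4.

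\begin{thm}\label{k3}
Let $S$ be a real K3 surface whose real locus consists of a surface of genus $h$ and $r$ spheres. Then
\begin{multline*}
\sum_{n\geq0} t^{-n}P_t(S^{[n]}(\R))\,z^n=\Theta_h\prod_{k\ \mathrm{odd}}\big[(1-t^{-1}z^k)(1-tz^k)\big]^{-r}\prod_{k\equiv0}(1-z^k)^{r-h-11}\\
\times\prod_{k\equiv2}\big[(1-t^{-2}z^k)(1-t^2z^k)\big]^{r}(1-z^k)^{h+r-9},
\end{multline*}
where
\begin{align*}
\Theta_h&=\frac{\prod_{k\ \mathrm{odd}}(1+z^k)^{2h-2}}{\prod_{k\equiv2}(1-z^k)^{4h}}+\sum_{m\geq1}\big(t^m+t^{-m}-2(-1)^m\big)\,\vartheta_m,\\
\vartheta_m&=\prod_{k}(1-z^{2k})^{-2}\sum_{j\geq0}(-1)^jz^{m(2j+1)+(h+1)j(j+1)}.
\end{align*}
\end{thm}

For $h=10$, $r=0$ and $n=2,3$ we get $1+190t^2+t^4$ and $1+t^2+1540t^3+t^4+t^6$. After a hyperk\"ahler rotation, $S^{[n]}(\R)$ is the fixed locus of an antisymplectic involution. So the theorem also gives Betti numbers of complex Lagrangians of the kind studied in \cite{be,fmos}.

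Let $o$ be the orientation local system of $F$, and let $H^{\pm}$ be the eigenspaces of $c$ on $H^*(S(\C))$. For a graded vector space $V$ put $Z(V;y)=\prod_{i\geq0}(1-(-t)^iy)^{-(-1)^i\dim V^i}$.

\begin{thm}\label{product}
Suppose that $H^1(S(\C))\to H^1(F)$ is onto and that at most one component of $F$ is nonorientable. Then $\sum_n P_t(S^{[n]}(\R))q^n$ equals
\begin{multline*}
\prod_{k\ \mathrm{odd}}Z\big(H^*(F;o^{(k-1)/2});t^{k-1}q^k\big)\prod_{k\equiv0}Z(H^-;t^{k-2}q^k)\\
\times\prod_{k\equiv2}\frac{Z(H^+;t^{k-2}q^k)}{Z(H^*(F);t^{k-2}q^k)\,Z(H^*(F;o);t^kq^k)}.
\end{multline*}
For $S=\mathbb{P}^2$ this is $\prod_k\big[(1-t^{4k-4}q^{4k-3})(1-t^{4k}q^{4k-1})(1-t^{4k}q^{4k})\big]^{-1}$.
\end{thm}

Both formulas come from a complex $(\FF,d)=\bigoplus_n(\FF_n,d)$, written down in (\ref{d}) below. Each $\FF_n$ is finite dimensional, and is built from the cohomology of $F$ and $S(\C)$.

\begin{thm}\label{ss}
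For every $S$ there is a spectral sequence with $(E_1,d_1)\cong(\FF_n,d)$ converging to $H^*(S^{[n]}(\R))$. If $S(\C)$ is a K3 or abelian surface, it degenerates at $E_2$.
\end{thm}

For a K3 surface whose real locus is two tori, Theorem \ref{ss} determines the Betti numbers, but we have no closed formula. For arbitrary $S$ we do not prove degeneration, so outside the cases above the theorem gives only upper bounds.

Our plan is as follows. A cycle that is not concentrated at one point or one conjugate pair splits into shorter cycles. Restriction to the resulting products is injective on the relevant extension groups, which reduces $d_1$ to six families of constants. The Euler class of $F$ then forces these constants to be nonzero and fixes their values.

\section{Real zero-cycles}

In this section and the next we also allow $S=\A^2$. On $\A^2$ all sheaves and Ext groups are taken equivariantly for the reflection $\tau(x,y)=(-x,y)$, so that $o\not\cong\Q$.

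Let $X_n$ be the space of $c$-invariant effective zero-cycles of degree $n$, and let $\rho:S^{[n]}(\R)\to X_n$ be the Hilbert-Chow map. Stratify $X_n$ by multiplicities. A stratum with $p$ real points and $p'$ conjugate pairs has dimension $2p+4p'$. The fibres over it are products of real and complex punctual Hilbert schemes, and have real dimension $n-p-2p'$ by \cite{br}. Since all strata have even dimension, the middle perversity is defined \cite[\S2.1]{bbd}. We call a complex $A$ on $X_n$ \emph{perverse} if $A[n]$ is perverse in the usual sense. The dimension count shows that $K_n=R\rho_*\Q$ is perverse.

Addition $X_m\times X_n\to X_{m+n}$ is finite, so direct image along it gives an exact symmetric product of perverse sheaves, with the usual Koszul signs. On pairs of nonzero cycles with disjoint supports, addition is a local homeomorphism that pulls $K_{m+n}$ back to $K_m\boxtimes K_n$. We call these the \emph{product charts}; compare the factorizable sheaves of \cite{bfs}. Let $\Delta:F\to X_n$ send $p$ to $np$. The complement $X_n^\circ$ of its image is covered by the product charts and the open set of cycles missing $F$.

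Let $G$ be the sum of the following perverse sheaves. The one with subscript $k$ lives on $X_k$ and is said to have \emph{length} $k$.
$$\begin{array}{lll}
x_k=\Delta_*o^{(k-1)/2}[1-k], & k\text{ odd}, & \text{weight }0,\\
u_k=\Delta_*\Q[1-k], & k\equiv2, & \text{weight }-1,\\
v_k=\Delta_*o[1-k], & k\equiv2, & \text{weight }1,\\
b_k, & k\text{ even}, & \text{weight }0.
\end{array}$$
Here $b_k$ is the $(-1)^{k/2-1}$-eigensheaf of $c$ on the direct image of $\Q[2-k]$ under $S(\C)\to X_k$, $p\mapsto\frac k2(p+\bar p)$. We call $x_k,u_k,v_k$ the \emph{real generators}. The symmetric algebra $\Sym(G)$ is a direct sum of \emph{monomials}, and it factorizes over the product charts just as $K$ does.

Over the cycles missing $F$, the map $\rho$ is locally a complex Hilbert-Chow map. There $K_n$ is canonically a sum of intersection complexes, with coefficients in the top cohomology of the fibres \cite{gs}. Conjugation acts by $(-1)^{l-1}$ on the top cohomology of the complex punctual Hilbert scheme of length $l$. Hence
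\begin{equation}\label{bulk}
K_n\cong\Sym(G)_n\quad\text{over the cycles missing }F.
\end{equation}

\begin{lem}\label{ext}
Let $N$ be a real generator of length $n$, and let $L$ be a monomial of length $n$ that is not a real generator. Then $L$ is an intersection complex with no subquotient supported on $\Delta(F)$. For $S=\A^2$, the only nonzero groups $\Ext^1(L,N)$ and $\Ext^1(N,L)$ are those indicated by the arrows
\begin{equation}\label{arrows}
\begin{array}{lll}
x_ax_b\to u_{a+b},& b_k\to u_k,& x_av_k\to x_{a+k},\\
v_{a+b}\to x_ax_b,& v_k\to b_k,& x_{a+k}\to x_au_k.
\end{array}
\end{equation}
Each is spanned by the restriction map (top row) or the Gysin map (bottom row) of the diagonal $\delta:F\to F\times F$ or the inclusion $i:F\to S(\C)$. Each arrow lowers weight by one.
\end{lem}

\begin{proof}
Suppose $L$ has $p$ real factors and $p'$ others. It is a summand of the finite direct image of a local system on $F^p\times S(\C)^{p'}$, placed in degree $n-p-2p'$. This gives the first claim. The preimage of $\Delta(F)$ is the diagonal copy of $F$. So $\Delta^*L$ lies in degree $n-p-2p'$ and $\Delta^!L$ lies in degree $n+p+2p'-2$, and both vanish if $L$ contains some $b_k$ with $k\equiv0$. Writing $N=\Delta_*E[1-n]$, adjunction gives
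\begin{equation}\label{adj}
\Ext^1(L,N)=\Hom(\mathcal H^{n-2}\Delta^*L,E),\qquad \Ext^1(N,L)=\Hom(E,\mathcal H^{n}\Delta^!L).
\end{equation}
Both vanish unless $p+2p'=2$, and in that case $\mathcal H^n\Delta^!L=\mathcal H^{n-2}\Delta^*L\otimes o$. Comparing powers of $o$ leaves the list (\ref{arrows}).
\end{proof}

\begin{lem}\label{char}
For $S=\A^2$, the stalks of $K_n$ and $\Sym(G)_n$ at $n\cdot0$ agree as virtual representations of $\langle\tau\rangle$.
\end{lem}

\begin{proof}
By scaling, the stalk of $K_n$ is the cohomology of $(\A^2)^{[n]}(\R)$. This manifold is oriented by its symplectic form, and $\tau$ multiplies the orientation by $(-1)^n$. It is paved by $\tau$-stable affine cells indexed by partitions $\mu$ of $n$, of dimension $n+\ell(\mu)$ (\cite{es}, \cite[Ch.~7]{n}). An open subset of the cell consists of subschemes with length $\mu_j$ on the $j$th of $\ell(\mu)$ distinct real horizontal lines. Its coordinates are the heights of the lines and the coefficients of monic polynomials of degrees $\mu_j$, so $\tau$ multiplies its orientation by $\prod_j(-1)^{\lceil\mu_j/2\rceil}$. By Poincar\'e duality, the traces of $1$ and $\tau$ have generating series
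$$\prod_{k\text{ odd}}\frac1{1-q^k}\prod_{k\text{ even}}\frac1{1+q^k},\qquad\prod_{k\equiv1,2}\frac1{1-q^k}\prod_{k\equiv3,0}\frac1{1+q^k}.$$
For $\Sym(G)$ the series are
$$\prod_{k\text{ odd}}\frac1{1-q^k}\prod_{k\equiv2}(1-q^k),\qquad\prod_{k\equiv1}\frac1{1-q^k}\prod_{k\equiv3}\frac1{1+q^k}\prod_{k\equiv2}(1+q^k).$$
They agree by Euler's identity $\prod_k(1+y^k)\prod_{k\text{ odd}}(1-y^k)=1$, applied with $y=q^2$ and $y=q^4$.
\end{proof}

\section{The weight filtration}

\begin{prop}\label{filt}
There are finite increasing filtrations $W$ of the $K_n$ by perverse subsheaves, and weight preserving isomorphisms $\gr^WK_n\cong\Sym(G)_n$. They are compatible with the product charts, with (\ref{bulk}), and with $c$-equivariant local biholomorphisms of surfaces.
\end{prop}

\begin{proof}
Use induction on $n$. Perverse sheaves glue, so the shorter lengths and (\ref{bulk}) provide the filtration and the isomorphism over $X_n^\circ$. We must extend them across $\Delta(F)$.

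First take $S=\A^2$. The composition factors of $K_n$ that are not supported on $\Delta(F)$ are the simple summands of the monomials other than real generators. Call the remaining factors \emph{small}. They all have stalks in degree $n-1$, so by Lemma \ref{char} they are exactly the real generators of length $n$. There are no extensions between small factors, because $F$ is contractible.

Fix $w$. Let $A\subset B$ be the smallest and largest subobjects of $K_n$ that restrict to $W_w$ over $X_n^\circ$. Suppose $A$ had a small factor $N$ of weight greater than $w$. By Lemma \ref{ext}, $\Ext^1(L,N)=0$ for every composition factor $L$ of $A$. Then $N$ would be a quotient of $A$, contradicting minimality. Dually, $K_n/B$ has no small factor of weight at most $w$. Now $B/A$ is a sum of small objects, and we let $W_w$ be the preimage of its part of weight at most $w$. The small factors of $W_w$ are then precisely those of weight at most $w$.

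The image of $W_w$ in $K_n/W_{w+1}$ is supported on $\Delta(F)$, so it vanishes for reasons of weight. Thus $W$ is a filtration. By Lemma \ref{ext} the small factors split off from $\gr_w$. What remains is the intermediate extension from $X_n^\circ$, as required.

The subobjects $A$ and $B$ are preserved by local changes of coordinates. A germ of such a change at the origin can be joined by a path to $1$ or $\tau$, so it acts on the fibres of $B/A$ and of the small factors as $1$ or $\tau$ does. The construction is therefore independent of coordinates, and it glues on any $S$.
\end{proof}

The filtration gives a spectral sequence converging to $H^*(S^{[n]}(\R))$, in which $d_l$ raises degree by one and lowers weight by $l$. By the K\"unneth formula, its $E_1$ page is the length $n$ part $\FF_n$ of $\FF=\Sym(H^*(G))$. This is the free graded commutative algebra on the \emph{letters}
$$x_k(\alpha),\ u_k(\alpha),\ v_k(\alpha)\ \text{ of degree }k-1+|\alpha|,\qquad b_k(\beta)\ \text{ of degree }k-2+|\beta|.$$
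Here $\alpha$ is a class on $F$ with coefficients in $o^{(k-1)/2}$, $\Q$, $o$ respectively. The class $\beta$ lies in $H^+$ if $k\equiv2$ and in $H^-$ if $k\equiv0$.

\section{Boundary maps}

Regard $x_k(\alpha)$ as $x_k\otimes\alpha$, and similarly for the other letters, where the symbols $x_k$ are even and $u_k,v_k$ are odd. A cubic monomial in the symbols and their derivatives acts on $\FF$ in the manner of Lehn's operators \cite{l}. If it merges two letters, it multiplies their classes. If it splits one letter into two, it applies $\delta_*$ to the class. For $k\equiv2$, let $d_k^+$ and $d_k^-$ be the odd derivations
$$d_k^+:v_k(\alpha)\mapsto b_k(i_*\alpha),\qquad d_k^-:b_k(\beta)\mapsto u_k(i^*\beta).$$
For any odd integer $a$ put $s(a)=(-1)^{(a-1)/2}$. For $a>0$ put $e_a=x_a$ and $e_{-a}=s(a)\,\partial/\partial x_a$. For $k\equiv2$ of either sign, put $J_k=\frac12\sum_{a+b=k}s(a)e_ae_b$. Note that $s(a)=s(b)$ in this sum. Direct calculation gives $[J_k,e_a]=-e_{a+k}$ and $[J_{-k},J_k]=-k/4$. Define
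\begin{equation}\label{d}
d=\sum_{k>0,\ k\equiv2}\Big(J_k\frac{\partial}{\partial v_k}+u_kJ_{-k}+d_k^+-\frac k4\,d_k^-\Big).
\end{equation}

We begin with the comparison to lower length.

\begin{lem}\label{compare}
There are constants $\lambda_k,\mu_k$ and linear combinations $J'_k$ of the $e_ae_b$ with $a+b=k$, all independent of $S$, such that
$$d_1=\sum_{k>0,\ k\equiv2}\Big(J'_k\frac{\partial}{\partial v_k}+u_kJ'_{-k}+\mu_kd_k^++\lambda_kd_k^-\Big).$$
\end{lem}

\begin{proof}
The map $d_1$ is induced by the extension class $\epsilon\in\bigoplus_w\Ext^1(\gr_w,\gr_{w-1})$. The weight of a monomial has the parity of its number of real factors of even length. So monomials of adjacent weights are intersection complexes of different strata, and there are no local homomorphisms between them. It follows that a class in $\Ext^1(\gr_w,\gr_{w-1})$ is determined by its restrictions to an open cover.

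In particular, by Lemma \ref{ext} and coordinate invariance, the components of $\epsilon$ that start or end at a real generator are universal multiples of the arrows (\ref{arrows}). Extend each such component $M\to M'[1]$ to $\Sym(G)$ by comultiplying and multiplying:
$$\Sym(G)\to M\cdot\Sym(G)\to M'\cdot\Sym(G)[1]\to\Sym(G)[1].$$
Let $\epsilon'$ be the sum of these maps. It induces an operator of the stated form, so we need only show $\epsilon=\epsilon'$.

Use induction on length. Both classes vanish over the cycles missing $F$. Both obey the Leibniz rule on product charts: $\epsilon$ because $W$ is the product filtration there, and $\epsilon'$ because $M$ or $M'$ is supported at a single point of the surface. So they agree over $X_n^\circ$. Their components involving a real generator of length $n$ agree by definition. For two other monomials $L,L'$, restriction to $X_n^\circ$ is injective on $\Ext^1(L,L')$, since any extension is the intermediate extension of its restriction.
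\end{proof}

\begin{lem}\label{nonzero}
The constants $\lambda_k$ and $\mu_k$ are nonzero.
\end{lem}

\begin{proof}
Take $S=\A^2$. Let $\iota:Y\to X_k$ be the stratum of cycles $\frac k2(p+\bar p)$ with $p$ not real, which is homotopy equivalent to a circle. The complex $R=R\iota_*\Q[2-k]$ is a nonsplit extension $0\to b_k\to R\to v_k\to0$. Integration over the fibres of $\rho$ above $Y$ gives a map $\phi:K_k\to R$ that is onto over $Y$.

On stalks at the origin in degree $k-1$, the map $\phi$ is evaluation on the following cycle. It consists of the subschemes $\xi\cup\bar\xi$, where $\xi$ has length $k/2$ and is supported at $\sqrt{-1}(\cos\theta,\sin\theta)$, with $0\leq\theta\leq\pi$. It is oriented because $k/2-1$ is even. Intersect it with the closed submanifold $\R^{k+1}$ of subschemes contained in some real horizontal line. The only common point has $\theta=0$ and $\xi=\{y=(x-\sqrt{-1})^{k/2}=0\}$. Nearby, write $\xi=\{f(x)=0,\ y=g(x)\}$ with $f$ monic of degree $k/2$ and $\deg g<k/2$. The submanifold is defined by requiring $g$ to be a real constant. The tangent space to the cycle is defined by requiring $f$ to be fixed and $g(\sqrt{-1})$ to be imaginary. So the intersection is transverse, and the cycle is nonzero in homology.

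Thus $\phi$ is onto. The factors $v_k$ and $b_k$ occur once each in $K_k$, so $\phi$ respects weights and $\gr\,\phi$ is the projection onto them, up to nonzero scalars. Since $R$ does not split, $\mu_k\neq0$. Finally $K_k$ is self-dual, because $\tau$ preserves the orientation of $(\A^2)^{[k]}(\R)$. The dual of $\phi$ embeds a nonsplit extension of $b_k$ by $u_k$ in $K_k$, and so $\lambda_k\neq0$.
\end{proof}

\begin{prop}\label{d1}
After rescaling the generators, $d_1=d$.
\end{prop}

\begin{proof}
The constants are universal, so we may take $S$ to be a quadric with $F=S^2$. Let $e\neq0$ be the Euler class of $F$. Then $\delta^*\delta_*\alpha=e\alpha$ and $i^*i_*\alpha=-e\alpha$.

Expand $d_1^2=0$ in normally ordered monomials. Distinct monomials act by linearly independent operators. The terms with no contraction cancel, since $d_1$ is odd. The terms with one contraction of $x$'s show that every $[J'_k,J'_l]$ has zero quadratic part, and so is a scalar. The double contractions, together with $d_k^-d_k^+$, send $v_k(\alpha)$ to $([J'_{-k},J'_k]-\lambda_k\mu_k)\,u_k(e\alpha)$. By Lemma \ref{nonzero},
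\begin{equation}\label{anomaly}
[J'_{-k},J'_k]=\lambda_k\mu_k\neq0.
\end{equation}

The operators $\sigma_k=-\mathrm{ad}\,J'_k$ on the span of the $e_a$ therefore commute. Write $\sigma_2e_a=p_ae_{a+2}$ and $\sigma_{-2}e_{a+2}=p'_ae_a$. Commutativity says that $p_ap'_a$ is independent of $a$. The scalar $[J'_{-2},J'_2]$ is a multiple of $p_{-1}p'_{-1}$, so no $p_a$ vanishes. Rescale $v_2$ and $x_3,x_5,\dots$ to make $p_a=1$ for $a\geq-1$. Since $\sigma_2$ is infinitesimally symplectic, $p_a=p_{-a-2}$, and so $\sigma_2$ is the shift.

Each $\sigma_k$ commutes with the shift, so $J'_k$ is a multiple of $J_k$, and the multiple is nonzero by (\ref{anomaly}). Rescale the $u_k$, the remaining $v_k$ and the $b_k$ to get $J'_k=J_k$ and $\mu_k=1$. Then (\ref{anomaly}) gives $\lambda_k=-k/4$.
\end{proof}

\section{Degeneration}

Suppose $S(\C)$ is a K3 or abelian surface. We use the hyperk\"ahler rotation familiar from \cite{dik}. Choose a $c$-invariant Ricci-flat K\"ahler metric and a holomorphic symplectic form $\Omega$ with $c^*\Omega=\bar\Omega$. In the complex structure with K\"ahler form proportional to $\mathrm{Re}\,\Omega$, the involution $c$ is holomorphic and antisymplectic. The quotient has $p_g=0$, so the rotated surface is projective. In it, $F$ is a complex curve with normal bundle $T^*F$. Each $X_n$ becomes a complex projective variety, and the product charts become \'etale. We may therefore use Saito's mixed Hodge modules \cite{s}.

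Give $x_k,u_k,v_k,b_k$ the Tate twists $\frac{1-k}2$, $1-\frac k2$, $-\frac k2$, $1-\frac k2$ respectively. Each is then a pure complex whose weight is the one assigned in \S2.

\begin{prop}\label{hodge}
The filtered perverse sheaves $(K_n,W)$ lift to mixed Hodge modules, so that the isomorphisms $\gr^WK_n\cong\Sym(G)_n$ and the factorizations over product charts respect Hodge structures.
\end{prop}

\begin{proof}
The case $n=1$ is clear. By induction and (\ref{bulk}) we have compatible lifts on an \'etale cover of $X_n^\circ$. They descend, because $K_n|_{X_n^\circ}$ is the kernel of a map between perverse direct images from the cover and from its fibre square. We now extend across $\Delta(F)$.

If $n\equiv0$, then $K_n$ has no small factors, and we take the intermediate extension. If $n\geq3$ is odd, the arrows $x_{n-2}v_2\to x_n\to x_{n-2}u_2$ are nonzero by Proposition \ref{d1}. So $K_n$ has no small subobject or quotient, and is again an intermediate extension. Each $W_w$ is a smallest or largest extension of its restriction, hence a Hodge submodule. The first arrow is then a nonzero Hodge class in (\ref{adj}), which forces the stated twist on $x_n$.

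Let $n\equiv2$. Then $u_n$ is a subobject and $v_n$ is a quotient, by Lemma \ref{ext}. Put $K'=\ker(K_n\to v_n)$, so that $K'/u_n$ is the intermediate extension. An extension lifts to Hodge modules if its class is a Hodge class. By (\ref{adj}), the group $\Ext^1(K'/u_n,u_n)$ receives contributions only from $x_ax_b$ and $b_n$, and consists of Hodge classes. So $K'$ lifts. It remains to show that the class
$$\eta\in\Ext^1(v_n,K')=H^n(F,\Delta^!K')(n/2)$$
of $K_n$ is Hodge. Indeed, each $W_w$ is a smallest extension, a smallest extension plus $u_n$, or a largest extension, and will then be a Hodge submodule.

The lowest cohomology sheaves of $\Delta^!K'$ are $\Q(1-n/2)$ in degree $n-1$ and a sum of copies of $\Q(-n/2)$ in degree $n$. Let $P$ be the complement of the zero section in $TF$. Since $H^1(F)\to H^1(P)$ is injective, pullback to $P$ is injective on $H^n(F,\Delta^!K')$. It is enough to show that $\eta|_P$ is Hodge.

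Deform $F\times S(\C)$ to the normal bundle $TS|_F$ of the graph of $i$, form $X_n$ fibrewise, and take nearby cycles. The family is locally trivial, as a stratified space, along the section given by $n$ times the base point. So the Hodge complex of costalks along that section is unchanged. The underlying perverse sheaves can be computed over the positive real axis, where the deformation depends only on the smooth structure. Hence $K_n$ specializes to the family of sheaves $K_n$ of the tangent planes $T_pS$, taken with their original complex structures.

Over $P$ the bundle $TS|_F=TF\oplus T^*F$ has a tautological algebraic trivialization. On unit vectors it is given by quaternionic frames, so it also trivializes the original complex structure. Thus the specialized extension $0\to K'\to K_n\to v_n\to0$ is constant along $P$. A Hodge module whose perverse sheaf is constant along $P$ is itself constant along $P$, since the adjunction map that detects this is a map of Hodge modules. So the K\"unneth decomposition of $H^n(P,\Delta^!K')$ respects Hodge structures, and $\eta|_P$ lies in the summand $H^0(P)\otimes\mathcal H^n(\Delta^!K')(n/2)$. Every class in that summand is Hodge.
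\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}]
The first assertion follows from Propositions \ref{filt} and \ref{d1}. For a K3 or abelian surface, Proposition \ref{hodge} makes the differentials morphisms of Hodge structures. Since $X_n$ is projective, $H^j(X_n,\gr_w)$ is pure of weight $j+w$. The source and target of $d_l$ therefore have different Hodge weights unless $l=1$.
\end{proof}

\section{The product formula}

If $F$ is empty then $\FF$ has weight zero and Theorem \ref{product} is immediate. Let $F$ have components $F_0,\dots,F_r$. We treat two situations together.
\begin{itemize}
\item[(A)] $H^1(S(\C))\to H^1(F)$ is onto, and $F_1,\dots,F_r$ are orientable.
\item[(B)] $S$ is a K3 surface, $F_0$ has genus $h$, and $F_1,\dots,F_r$ are spheres.
\end{itemize}
In both, $i_*$ is injective on $H^0(F;o)$. For spheres this holds because the self-intersection is $-2$. For other orientable components in (A), the top class is a product of classes of degree one restricted from $S(\C)$. In (B), $F_0$ is a complex curve in the rotated surface. In (A), $i_*$ is also injective on $H^1(F;o)$, by duality.

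Write $\FF=C\otimes C'$. Here $C$ is generated by the $x$-letters on $F_0$ and, in case (B), by the $u_k(\theta),v_k(\theta)$ with $\theta\in H^1(F_0)$. The other letters generate $C'$. Then $d=d_C+d'$, where $d_C$ lowers the weight in $C$ and $d'$ lowers the weight in $C'$. The operator $d_C$ acts on $C$ alone, and is zero in case (A). The next argument is modelled on the vanishing theorem of Frenkel-Garland-Zuckerman \cite{fgz}.

\begin{lem}\label{ghost}
The cohomology of $(H(C,d_C)\otimes C',d')$ lies in $C'$-weight zero. Consequently, the Poincar\'e series of $H(\FF,d)$ is that of $H(C,d_C)$ multiplied by
$$\chi(C')=\sum(-t)^{\mathrm{weight}}\,t^{\mathrm{degree}}q^{\mathrm{length}},$$
where the sum is over a monomial basis of $C'$.
\end{lem}

\begin{proof}
Filter by the number of $x$-letters in $C'$ plus twice the number of $b$-letters. The leading part of $d'$ raises this number by two. It is the Koszul differential on $C'$ given by
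$$v_k(\alpha)\mapsto b_k(i_*\alpha)+\tfrac12\sum_{a+b=k,\ a,b>0}s(a)\,x_ax_b(\delta_*\alpha'),$$
where $\alpha'$ is the part of $\alpha$ on $F_1\cup\dots\cup F_r$. Among the classes $\alpha$ that occur, the kernel of $i_*$ is spanned by the differences $\pt_j-\pt_0$ of point classes. On a complement to the kernel, the images become free generators after a triangular change of the $b$-letters. The image of $v_k(\pt_j-\pt_0)$ is $\frac12\sum s(a)x_a(\pt_j)x_b(\pt_j)$. Order monomials by giving $x_a$ the value $-a^2$. This element then has leading monomial $x_{k/2}(\pt_j)^2$, so these elements form a regular sequence. Hence the Koszul homology involves no $v$-letters, and there is no cohomology in positive $C'$-weight.

The transposed complex has the same shape, with the duals of the $u_k$ in place of the $v_k$, since $i^*$ and $\delta^*$ transpose to $i_*$ and $\delta_*$. So there is no cohomology in negative $C'$-weight either. The spectral sequence of the double complex $(\FF,d_C,d')$ therefore degenerates. The formula follows by taking Euler characteristics, because $d'$ preserves the sum of the degree and the $C'$-weight.
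\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
In case (A), Lemma \ref{ghost} places $E_2$ in weight zero, so $E_2=E_\infty$. In the resulting series, the letters $u_k$ contribute $Z(H^*(F);t^{k-2}q^k)^{-1}$ and the letters $v_k$ contribute $Z(H^*(F;o);t^kq^k)^{-1}$. The letters $x_k$ and $b_k$ contribute the remaining factors.
\end{proof}

\section{A component of arbitrary genus}

It remains to compute $H(C)=H(C,d_C)$ in case (B). Orient $F_0$, let $\langle\,,\rangle$ be the intersection form on $H^1(F_0)$, and put $p_a=x_a(1)$ and $\omega_a=x_a(\pt)$. Define the \emph{excess} of a class to be its degree minus its length. Thus $\omega_a$ has excess $1$, $p_a$ has excess $-1$, and the other letters of $C$ have excess $0$.

For $a,k>0$, let $\Phi_a$, $\psi_a(\theta)$, $g_k(\theta)$ be multiplication by $\omega_a$, $x_a(\theta)$, $u_k(\theta)$. For negative indices, define derivations by
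$$\Phi_{-a}:p_a\mapsto s(a),\qquad\psi_{-a}(\theta):x_a(\theta')\mapsto s(a)\langle\theta,\theta'\rangle,\qquad g_{-k}(\theta):v_k(\theta')\mapsto\langle\theta,\theta'\rangle.$$
Let $\theta_l$ and $\theta^l$ be dual bases of $H^1(F_0)$. After changing the signs of $u$ and $v$ if necessary, (\ref{d}) gives
\begin{equation}\label{dc}
d_C=\sum_{a+b+k=0}\ \sum_l s(a)\,\Phi_a\,\psi_b(\theta_l)\,g_k(\theta^l),
\end{equation}
where $a,b$ are odd and $k\equiv2$.

\subsection{Symmetry of weights}

The proof of the next lemma follows the treatment of bigraded Lefschetz modules in \cite{gn}.

\begin{lem}\label{sym}
In each length and excess, the parts of $H(C)$ of weights $w$ and $-w$ have the same dimension.
\end{lem}

\begin{proof}
Work over $\R$ and in a fixed length. Let $\mathfrak{sl}_2\times\mathfrak{sl}_2$ act on $C$ by derivations. The raising operators are $p_a\mapsto-\omega_a$ and $v_k(\theta)\mapsto u_k(\theta)$. The lowering operators are $\Lambda:\omega_a\mapsto-p_a$ and $\Lambda':u_k(\theta)\mapsto v_k(\theta)$. The Cartan elements measure the excess and minus the weight. By (\ref{dc}), $d_C$ is a highest weight vector of weight $(1,1)$, so it generates a quotient of $V=\R^2\otimes\R^2$.

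Choose a complex structure $I$ on $H^1(F_0;\R)$ for which $\langle\theta,I\theta'\rangle$ is an inner product. Give $C$ the associated Fock inner product. For indices of either sign,
$$\Phi_a^*=s(a)[\Lambda,\Phi_{-a}],\qquad\psi_b(\theta)^*=-s(b)\psi_{-b}(I\theta),\qquad g_k(\theta)^*=[\Lambda',g_{-k}(I\theta)].$$
Since $-s(b)=s(-a)$ in (\ref{dc}), we get $d_C^*=[\Lambda,[\Lambda',d_C]]$.

Now $\Sym^2V$ is the sum of a trivial representation and an irreducible one generated by the square of the highest weight vector. As $d_C^2=0$, the anticommutator map kills the second summand. So $d_Cd_C^*+d_C^*d_C$ commutes with $\mathfrak{sl}_2\times\mathfrak{sl}_2$. Its kernel, which is $H(C)$, is therefore a representation.
\end{proof}

\subsection{Localization}

\begin{lem}\label{loc}
For $m\geq1$, the part of $H(C)$ of excess $m$ has length generating series $\vartheta_m(z)$. The same holds for excess $-m$.
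\end{lem}

\begin{proof}
The second statement follows from the first, by the $\mathfrak{sl}_2$ action just constructed.

Fix a length $n$ and take $N>n$. Setting $\omega_a=0$ for $a>2N$ does not affect length $n$. It makes $C$ a free module over $R=\Q[\omega_1,\omega_3,\dots,\omega_{2N-1}]$, with $R$-linear differential. Let $\Gamma_j$ be the tensor product of $C$ with the complexes $R\to R[\omega_b^{-1}]$ for $b<2j$. Add the \v{C}ech degree to the excess and subtract it from the weight, so that the total differential still has bidegree $(1,-1)$. Then $\Gamma_0=C$, and there are exact triangles
$$\Gamma_{j+1}\to\Gamma_j\to\Gamma_j[\omega_{2j+1}^{-1}].$$
Up to quasi-isomorphism, $\Gamma_j$ lies in \v{C}ech degree $j$ and is spanned by the monomials in which every $\omega_b$ with $b<2j$ has negative exponent. In particular $\Gamma_N$ has no cohomology of positive excess. So in positive excess, $H(C)$ is the cohomology of an iterated extension of the complexes $\Gamma_j[\omega_{2j+1}^{-1}]$.

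Put $a=2j+1$. The monomial model of $\Gamma_j[\omega_a^{-1}]$ is finite dimensional in each length and excess. Filter it by the total exponent of the $\omega_b$ with $b\neq a$, minus that of the $p_b$. The leading differential is the part of (\ref{dc}) containing $\Phi_a$. Apart from the unit $\omega_a$, this is a tensor product of three kinds of Koszul differential:
\begin{enumerate}
\item $v_{a+b}(\theta)\mapsto x_b(\theta)$, for $b\equiv a$;
\item $x_{a+k}(\theta)\mapsto u_k(\theta)$, for $k\equiv2$;
\item contraction of $x_b(\theta)$ with $v_{a-b}(\theta')$, for $b<a$ and $b\equiv a+2$.
\end{enumerate}
Every letter attached to $H^1(F_0)$ occurs in exactly one factor. The first two kinds have cohomology spanned by $1$. The third has cohomology spanned by $\prod_lx_b(\theta_l)$. The indices $b$ of the third kind add up to $j(j+1)/2$. So these letters contribute a single line, of weight zero, excess zero and length $hj(j+1)$.

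What is left is this line tensored with monomials in the $p_b$ and $\omega_b$. It lies in weight $-j$, so there are no further differentials. It follows that in positive excess $H(C)$ has only weights $\leq0$. By Lemma \ref{sym}, it has only weight $0$.

We may therefore compute its part of excess $m$ as an Euler characteristic, over the terms for which excess plus weight equals $m$. These all have excess $m+j\geq1$. The relevant monomials in the $j$th complex are $\omega_a^m$ times positive powers of $\omega_a/\omega_b$ for $b<a$, nonnegative powers of $\omega_b/\omega_a$ for $b>a$, and nonnegative powers of each $p_b\omega_a$. In lengths up to $n$, their series is
$$z^{ma}\prod_{k\leq j}\frac{z^{2k}}{1-z^{2k}}\ \prod_{k}\frac1{1-z^{2k}}\ \prod_{k>j}\frac1{1-z^{2k}}.$$
Multiplying by $(-1)^jz^{hj(j+1)}$ and summing over $j$ gives $\vartheta_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{k3}]
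Put $z=tq$, so that $t$ now records excess. The Euler characteristic of $C$ with respect to excess is $\prod_{k\text{ odd}}(1+z^k)^{2h-2}\prod_{k\equiv2}(1-z^k)^{-4h}$. Together with Lemma \ref{loc}, this determines the part of excess zero, and shows that $H(C)$ has series $\Theta_h$.

By Theorem \ref{ss} and Lemma \ref{ghost}, the series we want is $\Theta_h\,\chi(C')$. The Lefschetz fixed point formula shows that $H^+$ and $H^-$ have dimensions $11+r-h$ and $11-r+h$ in degree two. The factors of $\chi(C')$ are as follows.
\begin{itemize}
\item For $k$ odd, the $x_k$ on the spheres give $[(1-t^{-1}z^k)(1-tz^k)]^{-r}$.
\item For $k\equiv2$, the $u_k$ and $v_k$ give $[(1-t^{-2}z^k)(1-z^k)^2(1-t^2z^k)]^{r+1}$.
\item For $k\equiv2$, the $b_k$ give $[(1-t^{-2}z^k)(1-t^2z^k)]^{-1}(1-z^k)^{h-r-11}$.
\item For $k\equiv0$, the $b_k$ give $(1-z^k)^{r-h-11}$.
\end{itemize}
Their product is the one in the statement.
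\end{proof}

\end{document}
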